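\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Two corners decouple the Brownian sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the decoupling theorem of Dalang,
Khoshnevisan, Nualart, Wu and Xiao for the double points of the
Brownian sheet. On two boxes with disjoint projections, the sheet
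differs from a pair of independent sheets only through the correlation
of its values at two corners. The two laws are therefore equivalent,
and the density is explicit. The argument uses no potential theory, no
stochastic calculus and no estimates, and it extends to any number of
boxes. We also include a short direct proof that an $N$-parameter sheet
in $\R^d$ has no $k$-multiple points when $(k-1)d\ge 2kN$, and in
particular no double points when $d=4N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $B=(B^1,\ldots,B^d)$ be an $N$-parameter Brownian sheet in $\R^d$.
Thus the coordinates of $B$ are independent, continuous, centered
Gaussian fields on $\R^N_+$, each with covariance
\begin{equation}
C(\bs,\bt):=\prod_{i=1}^N (s_i\wedge t_i).
\end{equation}
We write $W_1,W_2,\ldots$ for independent copies of $B$, and
$\mathcal T$ for the set of pairs $(\bs,\bt)\in(0,\infty)^{2N}$ such
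that $s_i\ne t_i$ for every $i$. Probability spaces are assumed
complete. Our purpose is to give an elementary proof of the main result
of Dalang, Khoshnevisan, Nualart, Wu and Xiao \cite{DKNWX}, which reads
as follows.

\begin{theorem}\label{thmain}
For every Borel set $A\subseteq\R^d$,
\begin{equation}\label{eqB}
\P\{\exists(\bs,\bt)\in\mathcal T:\ B(\bs)=B(\bt)\in A\}>0
\end{equation}
if and only if
\begin{equation}\label{eqW}
\P\{\exists(\bs,\bt)\in\mathcal T:\ W_1(\bs)=W_2(\bt)\in A\}>0.
\end{equation}
\end{theorem}

We obtain Theorem \ref{thmain} from an exact formula. An \emph{upright
box} is a set $\prod_{i=1}^N[a_i,b_i]$ with $0<a_i<b_i<\infty$. Call
two upright boxes $\Theta_1$ and $\Theta_2$ \emph{separated} if their
projections on each coordinate axis are disjoint. Their \emph{facing
corners} are then the points $\bp\in\Theta_1$ and $\bq\in\Theta_2$ such
that, for every $i$, $p_i$ and $q_i$ are the endpoints of the gap
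between the two $i$th projections. The correlation coefficient of
$B^1(\bp)$ and $B^1(\bq)$ is
\begin{equation}\label{eqrho}
\rho:=\prod_{i=1}^N\Bigl(\frac{p_i\wedge q_i}{p_i\vee q_i}\Bigr)^{1/2}<1.
\end{equation}

\begin{theorem}\label{thdensity}
Let $\Theta_1$ and $\Theta_2$ be separated upright boxes with facing
corners $\bp$ and $\bq$. The laws of $(B|_{\Theta_1},B|_{\Theta_2})$
and $(W_1|_{\Theta_1},W_2|_{\Theta_2})$ are equivalent. The density of
the first with respect to the second, at a pair $(f,g)$ of continuous
functions, is
\begin{equation}\label{eqdensity}
(1-\rho^2)^{-d/2}
\exp\biggl(\frac{2\rho\,x\cdot y-\rho^2(|x|^2+|y|^2)}{2(1-\rho^2)}\biggr),
\end{equation}
where $x:=f(\bp)/\sqrt{C(\bp,\bp)}$ and $y:=g(\bq)/\sqrt{C(\bq,\bq)}$.
\end{theorem}

The original proof of Theorem \ref{thmain} develops a conditional
potential theory for the sheet. It relies on conditional energy
estimates, a conditional form of Cairoli's maximal inequality,
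capacities of random sets, and the hitting theorem of Khoshnevisan and
Shi \cite{KS}. Dalang and Mueller \cite{DM} later found a shorter
proof, the simplest one known to us and the closest to ours. The
equivalence of the laws on separated boxes is their discovery
(\cite{DM}, Theorem 3.1), as is the observation that it implies Theorem
\ref{thmain}. They establish it by removing a conditional expectation
from the sheet with Girsanov's theorem. That step calls for stochastic
integrals against the sheet, an adapted drift, and the martingale
property of the associated exponential.

The point of this paper is that the change of measure takes place in
$\R^{2d}$. Once the sheet is pinned at the facing corners, its two
pieces are exactly independent, and it only remains to divide one
Gaussian density by another. For $N=1$ this is a familiar use of the
Brownian bridge. We do not know of an earlier appearance of
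\eqref{eqdensity} for $N>1$. Pinning at all of the corners recovers the
theorem of Dalang and Mueller in full.

\begin{proposition}\label{prk}
Let $\Theta_1,\ldots,\Theta_k$ be pairwise separated upright boxes. The
laws of $(B|_{\Theta_j})_{j\le k}$ and $(W_j|_{\Theta_j})_{j\le k}$ are
equivalent, with a density that depends only on the values at the
corners of the boxes. Consequently, Theorem \ref{thmain} holds also for
$k$-tuples of time points, no two of which share a coordinate.
\end{proposition}

Theorem \ref{thmain} was devised in order to study multiple points. For
$k\ge2$, let $M_k$ be the set of values that $B$ takes at $k$ or more
distinct points of $(0,\infty)^N$. In \cite{DKNWX} and \cite{DM}, the
absence of such values is deduced from decoupling with the help of
\cite{KS}, the intersection theory of Peres \cite{Peres}, and a
separate treatment of time points that share a coordinate. To make that
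application elementary as well, we prove it directly.

\begin{theorem}\label{thMP}
If $(k-1)d\ge 2kN$, then $M_k=\varnothing$ almost surely. In
particular, $B$ almost surely has no double points when $d\ge4N$.
\end{theorem}

For Brownian motion in $\R^4$ this goes back to Dvoretzky, Erd\H{o}s
and Kakutani \cite{DEK}. For $N>1$, Khoshnevisan \cite{K97} settled the
noncritical cases, showing also that $k$-multiple points do occur when
$(k-1)d<2kN$. The critical case is due to \cite{DKNWX} for $k=2$ and to
\cite{DM} for general $k$. Dalang, Lee, Mueller and Xiao \cite{DLMX}
gave another proof by extending the covering method of Talagrand
\cite{T98}; see also \cite{DMX,HLX}. We borrow Talagrand's idea that
around a typical time point there are scales at which the oscillation
is unusually small. However, a zero--one law and the submartingale
convergence theorem take the place of the quantitative bounds and
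random coverings of those papers. Passing from a range of measure zero
to the polarity of a point is a classical step that originates in
L\'evy's work on planar Brownian motion \cite{Levy}.

Section \ref{secpin} records the one covariance identity that we need.
Section \ref{secmain} proves Theorems \ref{thdensity} and \ref{thmain}.
The remaining two sections play no part in those proofs: Section
\ref{seck} treats Proposition \ref{prk}, and Section \ref{secMP} treats
Theorem \ref{thMP}.

\section{Pinned sheets}\label{secpin}

For $\bp\in(0,\infty)^N$, the \emph{sheet pinned at $\bp$} is
\begin{equation}\label{eqpin}
B_{\bp}(\bs):=B(\bs)-\delta_{\bp}(\bs)B(\bp),
\qquad\text{where }\delta_{\bp}(\bs):=\frac{C(\bs,\bp)}{C(\bp,\bp)}.
\end{equation}
Say that $\bp$ lies \emph{between} $\bs$ and $\bt$ if
$s_i\wedge t_i\le p_i\le s_i\vee t_i$ for all $i$. The next fact is due
to Khoshnevisan and Xiao (\cite{KX}, Lemma 5.1).

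\begin{lemma}\label{lempin}
If $\bp$ lies between $\bs$ and $\bt$, then $B_{\bp}(\bs)$ and $B(\bt)$
are uncorrelated.
\end{lemma}

\begin{proof}
The numbers $s_i\wedge p_i$ and $p_i\wedge t_i$ are $s_i\wedge t_i$ and
$p_i$, in some order. Multiplying over $i$ gives
$C(\bs,\bp)C(\bp,\bt)=C(\bs,\bt)C(\bp,\bp)$. In other words,
$C(\bs,\bt)-\delta_{\bp}(\bs)C(\bp,\bt)=0$.
\end{proof}

\section{Proofs of Theorems \ref{thdensity} and \ref{thmain}}\label{secmain}

Let $\mathcal S$ be the separable Banach space of pairs $(f,g)$ of
continuous functions $f:\Theta_1\to\R^d$ and $g:\Theta_2\to\R^d$. Its
Borel $\sigma$-algebra is generated by the evaluation maps.

\begin{proof}[Proof of Theorem \ref{thdensity}]
Set
\begin{equation}
U_1:=B_{\bp}|_{\Theta_1},\qquad U_2:=B_{\bq}|_{\Theta_2},\qquad
Z:=(B(\bp),B(\bq)).
\end{equation}
The corner $\bp$ lies between every $\bs\in\Theta_1$ and every
$\bt\in\{\bp\}\cup\Theta_2$. By Lemma \ref{lempin}, $U_1$ is therefore
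uncorrelated with both $Z$ and $U_2$. By symmetry, $U_2$ is
uncorrelated with $Z$. Being jointly Gaussian, $U_1$, $U_2$ and $Z$ are
independent.

Next, set
\begin{equation}
U_1':=(W_1)_{\bp}|_{\Theta_1},\qquad U_2':=(W_2)_{\bq}|_{\Theta_2},\qquad
Z':=(W_1(\bp),W_2(\bq)).
\end{equation}
The pairs $(U_1',W_1(\bp))$ and $(U_2',W_2(\bq))$ are independent, and
have the same laws as $(U_1,B(\bp))$ and $(U_2,B(\bq))$ respectively.
Hence $U_1'$, $U_2'$ and $Z'$ are independent too, and the laws of the
two triples differ only in their third factor.

Since $\rho<1$, the Gaussian vectors $Z$ and $Z'$ have strictly
positive densities $\varphi$ and $\psi$ on $\R^{2d}$. Moreover, the map
$(u_1,u_2,(z_1,z_2))\mapsto(u_1+\delta_{\bp}z_1,\,u_2+\delta_{\bq}z_2)$
sends the first triple to $(B|_{\Theta_1},B|_{\Theta_2})$ and the
second to $(W_1|_{\Theta_1},W_2|_{\Theta_2})$. It follows that for
every Borel function $F\ge0$ on $\mathcal S$,
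\begin{equation}\label{eqchange}
\E\bigl[F(B|_{\Theta_1},B|_{\Theta_2})\bigr]
=\E\biggl[F(W_1|_{\Theta_1},W_2|_{\Theta_2})\,
\frac{\varphi(Z')}{\psi(Z')}\biggr].
\end{equation}
The ratio $\varphi/\psi$ is strictly positive, so the laws are
equivalent. Writing out the two normal densities gives
\eqref{eqdensity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
The set $\mathcal T$ is the union of the countably many products
$\Theta_1\times\Theta_2$ of separated upright boxes with rational
corners. So it suffices to prove the equivalence of \eqref{eqB} and
\eqref{eqW} with one such product in place of $\mathcal T$. The two
probabilities are then the masses that the two laws of Theorem
\ref{thdensity} give to
\begin{equation}
H:=\{(f,g)\in\mathcal S:\ f(\Theta_1)\cap g(\Theta_2)\cap A\ne\varnothing\}.
\end{equation}
This set is the projection of the Borel subset
$\{(f,g,\bs,\bt):f(\bs)=g(\bt)\in A\}$ of
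$\mathcal S\times\Theta_1\times\Theta_2$. It is thus analytic, and so
measurable for the completion of every Borel probability measure on
$\mathcal S$ (\cite{Kechris}, Theorem 21.10). Equivalent laws have the
same null sets, so $H$ is null for both laws or for neither.
\end{proof}

\section{Proof of Proposition \ref{prk}}\label{seck}

With three or more boxes, no single corner of a box need face all the
other boxes, so we pin at every corner. The interpolation formula below
is Lemma 2.1 of Dalang and Mueller \cite{DM}, who use it to bound
finite-dimensional densities.

Fix $j$ and write $\Theta_j=\prod_i[a_i,b_i]$. For $\bs\in\Theta_j$,
define
\begin{equation}\label{eqinterp}
U_j(\bs):=B(\bs)-\sum_{\bv}w_{\bv}(\bs)B(\bv),\qquad
w_{\bv}(\bs):=\prod_{i=1}^N\Bigl(1-\frac{|s_i-v_i|}{b_i-a_i}\Bigr),
\end{equation}
where $\bv$ runs over the corners of $\Theta_j$. Suppose that $\bt$ is
a corner of $\Theta_j$ or belongs to another of the boxes. Then
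$t_i\notin(a_i,b_i)$, so $s_i\mapsto s_i\wedge t_i$ is affine on
$[a_i,b_i]$, for every $i$. Linear interpolation in each coordinate
gives $C(\bs,\bt)=\sum_{\bv}w_{\bv}(\bs)C(\bv,\bt)$; that is,
$U_j(\bs)$ is uncorrelated with $B(\bt)$. Hence $U_1,\ldots,U_k,Z$ are
independent, where $Z$ now lists the values of $B$ at all $k2^N$
corners.

The vector $Z$ is nondegenerate (compare \cite{KX}, Section 4). Indeed,
let the real numbers $c_{\bv}$, indexed by these distinct corners, be
not all zero. Then
\begin{equation}
\operatorname{Var}\Bigl(\sum_{\bv}c_{\bv}B^1(\bv)\Bigr)
=\int_{\R^N_+}\Bigl(\sum_{\bv}c_{\bv}
\mathbf 1_{[\mathbf 0,\bv]}(\bs)\Bigr)^2\,\mathrm d\bs,
\qquad [\mathbf 0,\bv]:=\prod_{i=1}^N[0,v_i].
\end{equation}
Among the corners with nonzero coefficient, let $\bv$ be maximal in the
coordinatewise order. The integrand equals $c_{\bv}^2$ on a small cube
with upper corner $\bv$, so the variance is positive.

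Define $U_1',\ldots,U_k',Z'$ in the same way, using $W_j$ on
$\Theta_j$. As in Section \ref{secmain}, these are independent and
$U_j'$ has the law of $U_j$. The vector $Z'$ consists of $k$
independent nondegenerate blocks. Thus $Z$ and $Z'$ have strictly
positive densities $\varphi$ and $\psi$. Solving \eqref{eqinterp} for
the sheet, we obtain \eqref{eqchange} with $k$ boxes in place of two.
The last assertion follows as in the proof of Theorem \ref{thmain},
because the set of $k$-tuples in question is a countable union of
products of pairwise separated boxes. \qed

\section{Proof of Theorem \ref{thMP}}\label{secMP}

Put $n:=kN$ and $m:=(k-1)d$, so that $m\ge2n$. Let
$\Theta_1,\ldots,\Theta_k$ be disjoint upright cubes with a common side
length of at most one; they need not be separated. Their product $D$ is
a cube in $\R^n$. Define $X:D\to\R^m$ by
\begin{equation}
X(\bt^1,\ldots,\bt^k):=
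\bigl(B(\bt^1)-B(\bt^k),\ldots,B(\bt^{k-1})-B(\bt^k)\bigr).
\end{equation}
Countably many such cubes $D$ cover the $k$-tuples of distinct points
of $(0,\infty)^N$. It is therefore enough to prove that
$\P\{0\in X(D)\}=0$.

For each subcube $Q=\ba+r[0,1]^n$ of $D$, consider the centered
Gaussian field
\begin{equation}
Y_Q(\bu):=r^{-1/2}\bigl(X(\ba+r\bu)-X(\ba)\bigr),\qquad \bu\in[0,1]^n,
\end{equation}
and write $\|Y_Q\|$ for its supremum norm. Since $C$ is Lipschitz on
compact sets, we have $\E|Y_Q(\bu)-Y_Q(\bv)|^2\le c|\bu-\bv|$ with $c$
independent of $Q$. For Gaussian fields with this property,
Kolmogorov's criterion bounds each moment of the $\frac14$-H\"older
seminorm by a constant that depends only on $c$, $m$, $n$ and the order
of the moment (\cite{RY}, Theorem I.2.1 and its proof). Because
$Y_Q(\mathbf 0)=0$, this bound, Markov's inequality and the
Arzel\`a--Ascoli theorem yield
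\begin{equation}\label{eqtight}
\sup_Q\E\bigl(\|Y_Q\|^{2m}\bigr)<\infty
\qquad\text{and}\qquad
\inf_Q\P\{Y_Q\in K\}\ge\tfrac12
\end{equation}
for some set $K$ of continuous functions that is compact in the
supremum norm.

Divide $D$ into $2^{n\ell}$ congruent closed cubes, the dyadic cubes of
generation $\ell\ge0$. Discard the Lebesgue-null set of points that lie
on the boundary of some dyadic cube. Each remaining $\bt\in D$ belongs
to exactly one cube $Q_\ell(\bt)$ of generation $\ell$.

\begin{lemma}\label{lemliminf}
For each such $\bt$, the random variable
$L:=\liminf_{\ell\to\infty}\|Y_{Q_\ell(\bt)}\|$ vanishes almost
surely.
\end{lemma}

\begin{proof}
Let $S\subset(0,\infty)^N$ be finite. The field
$G(\bs):=\E[B(\bs)\mid B|_S]$ is a linear combination, with random
coefficients, of the locally Lipschitz functions $C(\cdot,\bv)$,
$\bv\in S$. Replacing $B$ by $B-G$ thus changes $\|Y_Q\|$ by
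$O(r^{1/2})$, and does not change $L$. Since $B-G$ is independent of
$B|_S$, so is $L$. As $S$ is arbitrary, $L$ is independent of $B$, and
hence of itself. So $L$ is almost surely a constant in $[0,\infty]$.

Given $\varepsilon>0$, cover $K$ by finitely many balls of radius
$\varepsilon$, say $J$ of them. For each $Q$, one of these balls
contains $Y_Q$ with probability at least $1/(2J)$. If $Y_Q'$ is an
independent copy of $Y_Q$, then $Y_Q-Y_Q'$ has the law of
$\sqrt2\,Y_Q$, whence
\begin{equation}
\P\{\|Y_Q\|\le\sqrt2\,\varepsilon\}
=\P\{\|Y_Q-Y_Q'\|\le2\varepsilon\}\ge(2J)^{-2}.
\end{equation}
This bound does not depend on $Q$. With probability at least
$(2J)^{-2}$, therefore, $\|Y_{Q_\ell(\bt)}\|\le\sqrt2\,\varepsilon$ for
infinitely many $\ell$. So the constant $L$ is at most
$\sqrt2\,\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{lemma}\label{lemnull}
Almost surely, $X(D)$ has zero Lebesgue measure in $\R^m$.
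\end{lemma}

\begin{proof}
Equip $\Omega\times D$ with the product of $\P$ and normalized Lebesgue
measure. Writing ``$\meas$'' for Lebesgue measure in the appropriate
dimension, define
\begin{equation}
R_\ell(\omega,\bt):=\frac{\meas X(Q_\ell(\bt))}{\meas Q_\ell(\bt)}.
\end{equation}
The image of a dyadic cube is the union of the images of its $2^n$
children, so the ratio for a cube is at most the average of the ratios
for its children. This says that $(R_\ell)$ is a submartingale for the
filtration that reveals $\omega$ and $Q_\ell(\bt)$ at time $\ell$.

If $Q$ has side $r$, then $X(Q)$ lies in a cube of side
$2r^{1/2}\|Y_Q\|$. Since $r\le1$ and $m\ge2n$,
\begin{equation}\label{eqR}
0\le R_\ell\le\bigl(2\|Y_{Q_\ell(\bt)}\|\bigr)^m.
\end{equation}
By \eqref{eqtight} the submartingale is bounded in $L^2$, so it
converges almost everywhere and in $L^1$. By \eqref{eqR}, Lemma
\ref{lemliminf} and Fubini's theorem, its limit is zero. The means of
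the $R_\ell$ are then nonnegative, nondecreasing and convergent to
zero. Hence $R_0=\meas X(D)/\meas D$ vanishes almost surely.
\end{proof}

We can now finish the proof. By Lemma \ref{lemnull} and Fubini's
theorem, there is a point $x=(x_1,\ldots,x_{k-1})\in(\R^d)^{k-1}$ with
$\P\{x\in X(D)\}=0$. Take a smooth, compactly supported function
$h:(0,\infty)^N\to\R^d$ that equals $x_j$ on $\Theta_j$ for $j<k$ and
vanishes on $\Theta_k$. The Cameron--Martin theorem (\cite{Bog},
Theorem 2.4.5) states that $B$ and $B+h$ have equivalent laws whenever
$h(\bt)=\int_{[\mathbf 0,\bt]}g$ for a square-integrable $g$; here
$g=\partial_1\cdots\partial_Nh$ will do. Replacing $B$ by $B+h$ turns
$X$ into $X+x$. Therefore
\begin{equation}
\P\{0\in X(D)\}=\P\{x\in X(D)+x\}=0,
\end{equation}
and Theorem \ref{thMP} follows. \qed

\end{document}
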